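\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\iprod}[1]{\left\langle #1 \right\rangle}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\simp}{\Delta^{(n)}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\Diri}{\mathrm{Dirichlet}}
\newcommand{\Klab}{K^{\mathrm{lab}}}
\newcommand{\Krk}{K^{\mathrm{rk}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Optimal short term relative arbitrage]{Optimal rates and phase transitions for short term relative arbitrage in high dimensions}
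\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a volatile market of $n$ stocks whose weights stay within distance of order $n^{-1/2}$ of a Pareto curve with slope $-\alpha$. For $\alpha\in[1/2,1]$, Pal constructed portfolios that beat such a market by a large factor in a short time as $n\to\infty$. We find the best factor that can be guaranteed under his assumptions, including the constant in the exponent. The answer depends on whether short sales are allowed. The critical slope is $1/2$ if they are, and $3/4$ if they are not. We then weaken the assumptions, asking only that the ranked weights be stable. Arbitrage survives for every $\alpha\ge1/2$, and the critical slope for long-only portfolios becomes $(1+\sqrt{33})/8$. There is no transition at $\alpha=1$. Finally, if the weights have a stationary Dirichlet law and each stock is volatile, long-only arbitrage exists for every $\alpha>0$ with no condition on escape times. The portfolios are generated by explicit exponentially concave functions. The worst markets are Brownian motions on graphs built from the edges of a permutohedron.
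\end{abstract}

\maketitle

\section{Introduction}

We use the framework of stochastic portfolio theory \cite{F02,FK09}. For $n\ge2$, let
\[
\simp=\Big\{p\in\rr^n:\ p_i>0\text{ for all }i,\ \sum_{i=1}^n p_i=1\Big\}.
\]
A \emph{market} is a continuous semimartingale $\mu=\mu^{(n)}$ with values in $\simp$, on a filtered probability space satisfying the usual conditions. Its coordinates are the market weights of the $n$ stocks. We measure its cumulative volatility by $\Gamma_n(t)=\sum_i\iprod{\mu_i}(t)$. A \emph{portfolio} is a predictable process $\pi$, with coordinates summing to one, for which the stochastic exponential
\[
V_n(t)=\mathcal E\Big(\int_0^\cdot\sum_{i=1}^n\frac{\pi_i}{\mu_i}\,d\mu_i\Big)(t)
\]
is defined. This is the value of the portfolio relative to the market. The portfolio is \emph{long-only} if all $\pi_i\ge0$. When we do not impose this, we say that \emph{short sales are allowed}. We have one market in each dimension, and we study the following notion of Pal \cite{Pal}.

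\begin{defn}
A sequence of portfolios is an \emph{asymptotic short term relative arbitrage} (ASTRA) if there are $q>0$, $T_n\to0$ and $M_n\to\infty$ such that $V_n\ge q$ on $[0,T_n]$ almost surely for every $n$, and $\P(V_n(T_n)\ge M_n)\to1$.
\end{defn}

For $\alpha\ge0$, the Pareto center $\nu=\nu^{(n)}\in\simp$ and its squared Euclidean norm are
\[
\nu_i=\frac{i^{-\alpha}}{H_n},\qquad H_n=\sum_{j=1}^nj^{-\alpha},\qquad R_n=\norm{\nu}^2 .
\]
Fix a constant $\varrho>0$ and positive horizons $\delta_n\to0$. The hypotheses of \cite{Pal} are as follows.

\begin{asmp}\label{asmp:pal}
We have $\delta_n\sqrt{\log n}\to\infty$. With $Y_n(t)=\sqrt n\norm{\mu(t)-\nu}$:
\begin{enumerate}[(i)]
\item $Y_n(0)$ has the law of $\sqrt n\norm{X-\nu}$, where $X\sim\Diri(n\nu)$;
\item $\P\big(\sup_{t\le\delta_n}Y_n(t)>b_2\mid Y_n(0)\le b_1\big)\to0$ whenever $1<b_1<b_2<\pi/2$;
\item almost surely,
\begin{equation}\label{eq:vol}
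\Gamma_n(t)\ge\varrho\int_0^t\norm{\mu(u)}^2du,\qquad 0\le t\le\delta_n .
\end{equation}
\end{enumerate}
\end{asmp}

Pal's main theorem gives an ASTRA for $\alpha\in[1/2,1]$, with $\log V_n(\delta_n)$ of order at least $nR_n/\sqrt{\log n}$ when $\alpha<1$. It leaves open how much can be gained, and whether the two ends of this range are true phase transitions. To answer these questions we need a notion of optimality.

\begin{defn}\label{defn:opt}
Fix a class of sequences of markets and a class of portfolios. Let $(g_n)$ be a positive sequence.
\begin{enumerate}[(i)]
\item The exponent $g_n$ is \emph{attainable} if, for all $\epsilon,\eta\in(0,1)$, there are $c>0$ and portfolios, given by rules that use only the observed path of $\mu$, such that throughout the class of markets
\[
\inf_{t\ge0}V_n(t)\ge1-\epsilon\ \text{ a.s.},\qquad \P\big(V_n(\delta_n)\ge c\,e^{(1-\eta)g_n}\big)\to1 .
\]
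\item It is a \emph{barrier} if the class contains a sequence of markets in which, for every sequence of portfolios and all $\eta,M>0$,
\[
\limsup_{n\to\infty}\P\Big(\sup_{t\ge0}V_n(t)\ge Me^{(1+\eta)g_n}\Big)\le\frac1M .
\]
\item It is \emph{optimal} if it is both attainable and a barrier.
\end{enumerate}
\end{defn}

These properties do not change if $g_n$ is replaced by $(1+o(1))g_n+o(1)$. An attainable exponent that tends to infinity gives an ASTRA in every market of the class. A barrier with a bounded subsequence gives markets in the class with no ASTRA at all. Our first result settles the problem under Pal's hypotheses.

\begin{thm}\label{thm:pal}
Let $\alpha\in[0,1]$ and consider the markets that satisfy Assumption~\ref{asmp:pal}.
\begin{enumerate}[(i)]
\item If short sales are allowed, the optimal exponent is $\frac{\pi^2}{8}\varrho\,\delta_n\,nR_n$. An ASTRA exists in all these markets if and only if $\alpha\ge1/2$.
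\item For long-only portfolios, the optimal exponent is $\frac12\varrho\,\delta_n\sqrt n\,R_n$. A long-only ASTRA exists in all these markets if and only if $\alpha>3/4$.
\end{enumerate}
\end{thm}

Assumption~\ref{asmp:pal} ties each stock to its own place on the Pareto curve. What is observed to be stable is the curve itself, that is, the decreasing rearrangement $\mu^\downarrow$ of $\mu$; see \cite{F02}. For a radius $r=r_n$, define the \emph{labeled ball} and the \emph{ranked ball}
\[
\Klab=\{p\in\simp:\norm{p-\nu}\le r\},\qquad \Krk=\{p\in\simp:\lVert p^\downarrow-\nu\rVert\le r\}.
\]
By the rearrangement inequality, $\Krk$ is the union of all the permuted copies of $\Klab$.

\begin{asmp}\label{asmp:ball}
Fix $b>0$, let $r=b/\sqrt n$, and let $K$ be $\Klab$ or $\Krk$. Inequality \eqref{eq:vol} holds, and $\P(\mu(t)\in K\text{ for all }t\le\delta_n)\to1$.
\end{asmp}

Here $\delta_n$ may tend to zero at any speed. For $\alpha\le1$, Assumption~\ref{asmp:pal} implies both versions of Assumption~\ref{asmp:ball} for every $b>1$; see Section~\ref{sec:palproof}. Let $k=k_n$ be the first rank with $\nu_k-\nu_{k+1}\le\sqrt2\,r$, and let $\bar\nu$ be the average of $\nu_k,\dots,\nu_n$. With $e_1,\dots,e_n$ the vertices of the simplex, put
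\begin{equation}\label{eq:mDs}
m=\sum_{i=1}^n\nu_i\norm{e_i-\nu},\qquad D=\sum_{i\ge k}\nu_i(\nu_k-\nu_i),\qquad s^2=\sum_{i\ge k}(\nu_i-\bar\nu)^2 .
\end{equation}

\begin{thm}\label{thm:ranked}
Consider the markets that satisfy Assumption~\ref{asmp:ball}. If $\alpha<1/2$, some of them admit no ASTRA. If $\alpha\ge1/2$, the following hold with $A=\varrho\,\delta_nR_n$.
\begin{enumerate}[(i)]
\item For the labeled ball, the optimal exponent is $\pi^2A/(8r^2)$ with short sales, and $A/(2mr)$ for long-only portfolios.
\item For the ranked ball and long-only portfolios, the optimal exponent is
\[
\frac{A}{2(mr+D)} .
\]
\item For the ranked ball with short sales, $A/(4rs)$ is attainable and $A/(2rs)$ is a barrier.
\end{enumerate}
Each of these exponents equals $\delta_nn^{\gamma+o(1)}$, with $\gamma$ as in the table below. If $\delta_n\sqrt{\log n}\to\infty$, the last column gives exactly the slopes for which every market of the class admits an ASTRA.
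\end{thm}

\begin{center}
\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|c|c|c}
 & $\gamma$ for $\frac12\le\alpha\le1$ & $\gamma$ for $\alpha>1$ & ASTRA\\ \hline
labeled, short sales & $2\alpha-1$ & $1$ & $\alpha\ge\frac12$\\
labeled, long-only & $2\alpha-\frac32$ & $\frac12$ & $\alpha>\frac34$\\
ranked, short sales & $\frac{(2\alpha-1)(4\alpha+1)}{4(\alpha+1)}$ & $\frac{4\alpha+1}{4(\alpha+1)}$ & $\alpha\ge\frac12$\\
ranked, long-only & $\frac{4\alpha^2-\alpha-2}{2(\alpha+1)}$ & $\min\big\{\frac{2\alpha-1}{2(\alpha+1)},\frac12\big\}$ & $\alpha>\frac{1+\sqrt{33}}8$
\end{tabular}
\end{center}
\medskip

In particular, when $\gamma>0$ the market can be beaten in time $n^{-\beta}$ for any $\beta\in(0,\gamma)$. Part (iii) is the one case where we do not find the constant; our bounds differ by a factor of two. Parts (i) and (ii) are special cases of Theorem~\ref{thm:general}, which allows general centers and radii and needs no regular variation.

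The failure for $\alpha<1/2$ comes from describing stability by a Euclidean ball and volatility by a sum. It disappears under hypotheses on the individual stocks.

\begin{asmp}\label{asmp:stat}
For each $t\in[0,\delta_n]$ we have $\mu(t)\sim\Diri(n\nu)$. On this interval, $d\iprod{\log\mu_i}\ge\varrho(1-\mu_i)^2\,dt$ for every $i$.
\end{asmp}

Nothing is assumed here about escape times. The stationary Wright--Fisher diffusion, which is the main example in \cite{Pal}, satisfies Assumption~\ref{asmp:stat} with $\varrho=1$.

\begin{thm}\label{thm:stat}
Let $\alpha\ge0$. All markets satisfying Assumption~\ref{asmp:stat} admit a long-only ASTRA if and only if $\delta_n\sqrt{n\nu_1}\to\infty$. In particular, if $\delta_n\sqrt{\log n}\to\infty$, this happens if and only if $\alpha>0$.
\end{thm}

The main construction is simple to describe. A positive function $\Phi$ with Hessian $-2I$ generates a portfolio whose logarithmic value has drift $d\Gamma_n/\Phi$. We therefore make $\Phi$ as small on $K$ as the trading constraint permits. In the long-only case we arrange that the holding in each block of ranks can just reach zero on $K$.

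To show that nothing better is possible, we let the market move as a martingale on a graph inside $K$, and give it a push only at the leaves. In the labeled ball the graph is a star with one leg pointing to each vertex of the simplex. On a leg, one stock rises by about $r$ and is pushed back. A long-only investor can do no more than hold none of that stock, and so earns about $r$ for a quadratic variation of about $r^2$. In the ranked ball, stocks of nearby ranks can also exchange places. This adds edges of a permutohedron to the graph, and the volatility spent on these edges requires no push.

\subsection{Discussion and comparison with previous work}

Our references to \cite{Pal} are to the arXiv version of March 2016, and not to the later journal version. The notion of ASTRA, Assumption~\ref{asmp:pal} and the cosine portfolio all come from that paper, where the cosine is derived from the $(K,N)$ convexity of \cite{EKS}. Its proof gives the exponent $c\varrho\delta_nnR_n$, with a constant $c\le1/4$ that deteriorates as $\epsilon\to0$. Theorem~\ref{thm:pal}(i) replaces $c$ by the best constant, for every $\epsilon$.

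Theorem~\ref{thm:pal} also shows that \cite[Theorem~1]{Pal} needs two corrections. First, portfolios are defined there to be long-only, but the cosine portfolio sells short (Remark~\ref{rmk:short}). By Theorem~\ref{thm:pal}(ii), no long-only portfolio can guarantee the stated rate, and for $\alpha\le3/4$ a long-only ASTRA need not exist. Second, for $\alpha=1$ the stated rate $n(\log n)^{-3/2}$ exceeds the barrier even with short sales. The proof given there yields $n(\log n)^{-5/2}$.

In a fixed dimension, short term relative arbitrage was constructed in \cite{BF08} for volatility-stabilized markets. Fernholz, Karatzas and Ruf \cite{FKR18} showed that a lower bound on volatility does not suffice in general. The sharp horizon under a lower bound on $\Gamma_n$ was characterized by Larsson and Ruf \cite{LR21}, and under eigenvalue bounds by Lai, Shkolnikov and Soner \cite{LSS}. These papers concern almost sure outperformance, without confinement of the market. We borrow from \cite{F15,FKR18} the device of lowering a generating function until it is small on the range of the market. The idea that one volatile stock can be enough, used for Theorem~\ref{thm:stat}, also appears in \cite{BF08,FKR18}.

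Kardaras and Robertson \cite{KR12} identified robust long run growth with a principal eigenvalue, the worst model being an $h$-transform. Bayraktar and Huang \cite{BH13} extended this to uncertain covariance. Our Proposition~\ref{prop:shortbar} applies their method on a graph. The constant $\pi^2/8$ reflects the known principal eigenvalue of a truncated Laplacian in a ball \cite{PRS}. Itkin and Larsson \cite{IL22} studied robust growth with long-only constraints, given the covariance and the invariant density. Xu and Cui \cite{XC1,XC2} studied short selling, and the worst case growth of a given portfolio, on restricted state spaces in discrete time. To our knowledge, none of these works contains the long-only or ranked exponents above.

\subsection{Outline}
Section~\ref{sec:prelim} introduces blocks of ranks and collects estimates for Pareto centers. Section~\ref{sec:gen} constructs the portfolios, and Section~\ref{sec:graph} the worst markets. In Section~\ref{sec:astra} we prove the general theorem and deduce Theorems~\ref{thm:pal} and~\ref{thm:ranked}. Section~\ref{sec:stat} proves Theorem~\ref{thm:stat}.

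\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standing conventions}
We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded above and below by positive constants, and $a_n\sim b_n$ if $a_n/b_n\to1$. The index $n$ is usually dropped, and all constructions are made for large $n$.

Unless we say that it is Pareto, the center is any point of $\simp$ with
\begin{equation}\label{eq:standing}
1-c_0\ge\nu_1\ge\nu_2\ge\dots\ge\nu_n ,
\end{equation}
where $c_0>0$ does not depend on $n$. Pareto centers satisfy this. The radius $r$ is any positive sequence tending to zero. Put $R=\norm\nu^2$ and
\[
d_i=\norm{e_i-\nu}=\sqrt{1+R-2\nu_i},\qquad m=\sum_i\nu_id_i .
\]
Then $d_i\ge1-\nu_i\ge c_0$, and so $m\ge c_0$.

\subsection{Blocks of ranks}
When $K=\Krk$, we call $j\in\{1,\dots,n-1\}$ a \emph{link} if $\nu_j-\nu_{j+1}\le\sqrt2\,r$. When $K=\Klab$, there are no links. Joining $j$ to $j+1$ for each link $j$ partitions $\{1,\dots,n\}$ into intervals, which we call \emph{blocks}. Let $i^*$ be the first index in the block of $i$, and let $z_i$ be the average of $\nu$ over that block. Put
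\[
y_i=\nu_{i^*}-\nu_i,\qquad D=\iprod{\nu,y},\qquad s=\norm{\nu-z}.
\]
For the labeled ball, $y=0$ and $D=0$.

If $p\in\Krk$ and $j$ is not a link, then
\[
p^\downarrow_j-p^\downarrow_{j+1}\ge\nu_j-\nu_{j+1}-\sqrt2\,r>0 .
\]
So the set of stocks that occupy a given block is locally constant near $p$. This gives the following fact, which keeps local times out of our formulas:
\begin{equation}\label{eq:locallin}
\text{if $a$ is constant on blocks, then $p\mapsto\langle a,p^\downarrow\rangle$ is locally linear near $\Krk$.}
\end{equation}

\begin{lemma}\label{lem:blocks}
We have $D\le\max_iy_i\le3\sqrt r$. If $p\in\Klab$, then
\[
\abs{\iprod{p,y}-D}\le2r^{1/4}(r+D),\qquad\abs{\iprod{p,d}-m}\le2r .
\]
\end{lemma}

\begin{proof}
Let $\bar y=\max_iy_i$, and assume $\bar y>0$. In some block the coordinates of $\nu$ fall by $\bar y$ in steps of size at most $\sqrt2\,r$. Hence at least $\bar y/(2\sqrt2\,r)$ of them exceed $\bar y/2$. Since they sum to at most one, $\bar y\le3\sqrt r$.

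If $i$ is in the last block, then $(y_i-y_n)^2=(\nu_i-\nu_n)^2\le\bar y\nu_i$. Otherwise $\nu_i>r$ and $y_n\le\nu_i$, so that
\[
(y_i-y_n)^2\le y_i^2+y_n^2\le\bar y\,y_i\nu_i/r+\bar y\nu_i .
\]
Summing gives $\norm{y-y_n\mathbf 1}^2\le\bar y(1+D/r)$. Since $p-\nu$ is orthogonal to $\mathbf 1$,
\[
\abs{\iprod{p-\nu,y}}\le\sqrt{\bar y\,r(r+D)}\le2r^{1/4}(r+D).
\]
The last claim follows in the same way from $\lvert d_i-\sqrt{1+R}\rvert\le2\nu_i$.
\end{proof}

\subsection{Pareto centers}
For a Pareto center, comparison of sums with integrals gives
\begin{equation}\label{eq:Rn}
nR_n\asymp
\begin{cases}
1,&\alpha<1/2,\\
\log n,&\alpha=1/2,\\
n^{2\alpha-1},&1/2<\alpha<1,\\
n/(\log n)^2,&\alpha=1,\\
n,&\alpha>1.
\end{cases}
\end{equation}
The gaps $\nu_j-\nu_{j+1}$ decrease with $j$. So the blocks of the ranked ball are the singletons $\{1\},\dots,\{k-1\}$ and the interval $\{k,\dots,n\}$, and $D$ and $s$ agree with \eqref{eq:mDs}.

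\begin{lemma}\label{lem:pareto}
Let $\nu$ be Pareto and $r=b/\sqrt n$. If $\alpha=1/2$, then $k=O(1)$, $D=O(r)$ and $s^2\sim R_n$. If $\alpha>1/2$, then
\[
k\asymp\Big(\frac{\sqrt n}{H_n}\Big)^{\frac1{\alpha+1}},\qquad s^2\sim\frac{k\nu_k^2}{2\alpha-1}\asymp r^2k^3,\qquad
D\asymp\begin{cases}rk,&\alpha\le1,\\ k^{1-2\alpha},&\alpha>1.\end{cases}
\]
In particular $s/r\to\infty$ for all $\alpha\ge1/2$.
\end{lemma}

\begin{proof}
We have $\nu_j-\nu_{j+1}\asymp\nu_j/j=j^{-\alpha-1}/H_n$. This gives the order of $k$, and also $\nu_k\asymp rk$. For $\alpha>1/2$, the rank $k$ grows at least like a power of $n$, and $k=O(n^{1/3})$. With $S=\sum_{i\ge k}\nu_i$,
\[
s^2=\sum_{i\ge k}\nu_i^2-\frac{S^2}{n-k+1},\qquad D=\nu_kS-\sum_{i\ge k}\nu_i^2 .
\]
The term $S^2/(n-k+1)$ is $O(r^2)$. The sum of squares is asymptotic to $R_n$ if $\alpha=1/2$, and to $k\nu_k^2/(2\alpha-1)$ if $\alpha>1/2$. This proves the claims on $s$.

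For $\alpha\le1$ we have $k\nu_k\to0$, while $S\to1$ if $\alpha<1$ and $S\to3/4$ if $\alpha=1$. Hence $D\asymp\nu_k$. For $\alpha>1$ we have $S\sim k\nu_k/(\alpha-1)$, so $D\asymp k\nu_k^2\asymp k^{1-2\alpha}$.
\end{proof}

\section{Three exponentially concave functions}\label{sec:gen}

Let $\Phi$ be twice continuously differentiable near $K$ and positive on $K$. The portfolio it generates is
\begin{equation}\label{eq:fgp}
\pi_i(p)=\frac{p_i\theta_i(p)}{\Phi(p)},\qquad\theta_i(p)=\Phi(p)+\iprod{\nabla\Phi(p),e_i-p}.
\end{equation}
It is long-only where all $\theta_i\ge0$. Since $\sum_i\theta_i(\mu)\,d\mu_i=\iprod{\nabla\Phi(\mu),d\mu}$, It\^o's formula gives Fernholz's decomposition \cite[Theorem~3.1.5]{F02}: while $\mu$ stays in $K$,
\begin{equation}\label{eq:fernholz}
\log V(t)=\log\frac{\Phi(\mu(t))}{\Phi(\mu(0))}-\int_0^t\frac1{2\Phi(\mu)}\sum_{i,j}\partial_{ij}\Phi(\mu)\,d\iprod{\mu_i,\mu_j}.
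\end{equation}

\begin{lemma}\label{lem:gen}
Suppose that $\Hess\Phi\le-2\kappa\Phi I$ on $K$, with $\kappa\ge0$, and let $\epsilon\in(0,1)$. There is a portfolio with $V\ge1-\epsilon$ at all times such that, on the event that $\mu(t)\in K$ for all $t\le\delta$,
\[
V(\delta)\ge\epsilon\,\frac{\inf_K\Phi}{\sup_K\Phi}\,e^{\kappa\Gamma(\delta)} .
\]
It is long-only if all $\theta_i\ge0$ on $K$.
\end{lemma}

\begin{proof}
Follow \eqref{eq:fgp} until $\mu$ first leaves $K$, and hold the market afterwards. Call this portfolio $\pi'$ and its value $V'$. By \eqref{eq:fernholz}, $V'$ satisfies the displayed bound without the factor $\epsilon$. The portfolio $((1-\epsilon)\mu+\epsilon V'\pi')/(1-\epsilon+\epsilon V')$ has value $1-\epsilon+\epsilon V'$.
\end{proof}

Our first function is Pal's cosine, with its frequency matched to the radius.

\begin{lemma}\label{lem:cos}
Let $\eta\in(0,1)$, $\omega=\sqrt{1-\eta}\,\pi/(2r)$ and $\Phi(p)=\cos(\omega\norm{p-\nu})$. On $\Klab$ we have $\Hess\Phi\le-\omega^2\Phi I$ and $\cos(\sqrt{1-\eta}\,\pi/2)\le\Phi\le1$.
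\end{lemma}

\begin{proof}
With $x=\norm{p-\nu}$, the eigenvalues of the Hessian are $-\omega^2\cos(\omega x)$ and $-\omega\sin(\omega x)/x$. Use $\tan(\omega x)\ge\omega x$.
\end{proof}

\begin{rmk}\label{rmk:short}
At $p=\nu+x(e_i-\nu)/d_i$, a cosine portfolio of frequency $\omega$ has $\pi_i/p_i=1-\omega\tan(\omega x)(d_i-x)$. If $\omega x\in(0,\pi/2)$ is fixed and $\omega\asymp\sqrt n$, this is negative and of order $\sqrt n$.
\end{rmk}

The second function is for the ranked ball with short sales.

\begin{lemma}\label{lem:quad}
Let $K=\Krk$, $s\ge r$ and $\eta\in(0,1)$. The function
\[
\Phi(p)=(s+r)^2+\eta rs-\lVert p^\downarrow-z\rVert^2
\]
is smooth near $K$ with Hessian $-2I$, and $\eta rs\le\Phi\le(4+\eta)rs$ on $K$.
\end{lemma}

\begin{proof}
Expand the square and use \eqref{eq:locallin}. On $K$ we have $s-r\le\lVert p^\downarrow-z\rVert\le s+r$.
\end{proof}

The third function is for long-only portfolios, in either ball. Put $a_i=(d_{i^*}-r)^2$ and
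\begin{equation}\label{eq:longPhi}
\Phi(p)=1-\norm p^2-\iprod{a,p}\ \text{ if }K=\Klab,\qquad
\Phi(p)=1-\norm p^2-\langle a,p^\downarrow\rangle\ \text{ if }K=\Krk .
\end{equation}

\begin{prop}\label{prop:long}
The function \eqref{eq:longPhi} is smooth near $K$ with Hessian $-2I$. Uniformly on $K$,
\[
\Phi=2(mr+D)\big(1+O(r^{1/4})\big),
\]
and the portfolio that it generates is long-only on $K$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:locallin}. In the ranked case we may assume by symmetry that $p=p^\downarrow$. So in both cases $\norm{p-\nu}\le r$ and $p_i\le p_{i^*}$, and $\Phi$ is given near $p$ by the first formula in \eqref{eq:longPhi}. By \eqref{eq:fgp},
\[
\theta_i(p)=1+\norm p^2-2p_i-a_i=\norm{e_i-p}^2-(d_{i^*}-r)^2 .
\]
This is nonnegative because $\norm{e_i-p}\ge\norm{e_{i^*}-p}\ge d_{i^*}-r\ge0$.

Next, $d_i^2-d_{i^*}^2=2y_i$, and hence $0\le d_i-d_{i^*}\le y_i/c_0$. Expanding the squares,
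\begin{align*}
\Phi(p)&=\sum_ip_i(d_i^2-a_i)-\norm{p-\nu}^2
=\sum_ip_i(2y_i+2rd_{i^*}-r^2)-\norm{p-\nu}^2\\
&=2(1+O(r))\iprod{p,y}+2r\iprod{p,d}+O(r^2).
\end{align*}
Now apply Lemma~\ref{lem:blocks} and $m\ge c_0$.
\end{proof}

\section{Brownian markets on graphs}\label{sec:graph}

\subsection{It\^o's formula on a graph}
Let $G$ be a finite connected graph whose edges are oriented intervals of positive length. At each vertex $v$, give each incident edge $e$ a weight $w_{v,e}>0$. Brownian motion on $G$ is a continuous strong Markov process $\xi$ that moves as a standard Brownian motion inside the edges and spends zero time at the vertices. Near a vertex it is a Walsh Brownian motion \cite{BPY}, choosing edges in proportion to their weights. We denote its law by $\Q$.

We use the It\^o formula of Freidlin and Sheu \cite{FS00}; see also \cite{HR} for general oriented graphs. There are a standard Brownian motion $B$ and continuous nondecreasing processes $L^v$, starting at zero and increasing only when $\xi=v$, with the following property. If $f$ is continuous on $G$ and $C^2$ on each closed edge, then
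\begin{equation}\label{eq:FS}
df(\xi)=f'(\xi)\,dB+\frac12f''(\xi)\,dt+\sum_v\Big(\sum_{e\ni v}w_{v,e}\,\partial_ef(v)\Big)dL^v .
\end{equation}
Here $f'$ is taken along the orientation, and $\partial_ef(v)$ is the derivative along $e$ away from $v$. The normalization of the weights is absorbed into $L^v$. At a leaf we take the weight to be one.

\subsection{The graphs}
Our graphs are built from two sets of data.
\begin{enumerate}[(a)]
\item A set $J$ of links, possibly empty, with numbers $t_j>0$ for $j\in J$. We require $\ell_j:=(\nu_j-\nu_{j+1})/\sqrt2>0$. Note that $\ell_j\le r$.
\item A nonempty finite family of unit vectors $u_a$ with $\nu+ru_a\in\simp$, and weights $w_a>0$.
\end{enumerate}
They must satisfy the balance condition
\begin{equation}\label{eq:balance}
\sum_aw_au_a=\sum_{j\in J}t_j(e_j-e_{j+1}).
\end{equation}

Let $T_j$ be the transposition of coordinates $j$ and $j+1$. For each $\sigma$ in the group generated by $\{T_j:j\in J\}$, take a vertex, called a \emph{hub}, and place it at $\sigma\nu$. For $j\in J$, join the hubs $\sigma$ and $\sigma T_j$ by a straight edge. It has length $2\ell_j$ and leaves $\sigma\nu$ in the direction $-\sigma(e_j-e_{j+1})/\sqrt2$. Give it weight $\sqrt2\,t_j$ at both ends. For each $a$, attach to the hub $\sigma$ a \emph{leg} of length $r$ and weight $w_a$ in the direction $\sigma u_a$. The leg ends in a leaf.

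This defines a graph $G$ and a map $\iota:G\to\simp$ that is affine with unit speed on every edge. The map need not be injective. Each point of $G$ is within distance $r$ of a hub, so $\iota(G)\subset\Krk$. If $J$ is empty, then $G$ is a star and $\iota(G)\subset\Klab$.

Apply \eqref{eq:FS} to the coordinates of $\mu=\iota(\xi)$. The terms at the hubs vanish by \eqref{eq:balance}, so
\begin{equation}\label{eq:dmu}
d\mu=\iota'(\xi)\,dB-\sum_{\sigma,a}\sigma u_a\,dL^{\sigma,a},\qquad\Gamma(t)=t,
\end{equation}
where $(\sigma,a)$ runs over the leaves. We study this market on an interval $[0,A]$.

\subsection{Two upper bounds}
Put
\[
c_a=\max_i\frac{-(u_a)_i}{\nu_i+r(u_a)_i},\qquad\bar c=\max_ac_a,\qquad D_G=\sum_{j\in J}\sqrt2\,t_j\ell_j .
\]
Thus $c_a>0$ is the largest return that any stock earns from a unit push at a leaf of type $a$.

\begin{prop}\label{prop:longbar}
Start $\xi$ at any point, and let
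\[
C(t)=\sum_{\sigma,a}c_aL^{\sigma,a}(t),\qquad\kappa=\frac{\sum_aw_ac_a}{2\left(D_G+r\sum_aw_a\right)} .
\]
Then $\E_\Q\abs{C(A)-\kappa A}\le\bar c\,(2r+\sqrt A)$. For every long-only portfolio and every $M>0$,
\[
\Q\Big(\sup_{t\le A}V(t)\ge Me^{C(A)}\Big)\le\frac1M .
\]
\end{prop}

\begin{proof}
Since $\pi$ is a probability vector, \eqref{eq:dmu} shows that the finite variation part of $\sum_i\pi_i\,d\mu_i/\mu_i$ is at most $dC$. Hence $Ve^{-C}$ is bounded above by a positive local martingale starting at one. The maximal inequality gives the second claim.

For the first claim, let $x$ be the distance along an edge from a hub. Define $f=\kappa x(x-2\ell_j)$ on the edges of type $j$, and $f=\kappa x(x-2r)+c_ax$ on the legs of type $a$. Then $f$ vanishes at the hubs and $f''=2\kappa$. At a hub,
\[
\sum_ew_{v,e}\,\partial_ef(v)=-2\kappa D_G+\sum_aw_a(c_a-2\kappa r)=0 ,
\]
and at a leaf $\partial_ef=-c_a$. By \eqref{eq:FS},
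\[
C(A)-\kappa A=f(\xi(0))-f(\xi(A))+\int_0^Af'(\xi)\,dB .
\]
Since $2\kappa r\le\bar c$ and $\ell_j\le r$, we have $\abs{f'}\le\bar c$ and $\abs f\le\bar cr$. The claim follows.
\end{proof}

A short seller is not limited by $c_a$ at the leaves, so we change the measure to keep $\xi$ away from them. Let $\omega\in(0,\pi/(2r)]$ solve
\begin{equation}\label{eq:omega}
\sum_{j\in J}\sqrt2\,t_j\tan(\omega\ell_j)=\cot(\omega r)\sum_aw_a .
\end{equation}
If $J$ is empty, then $\omega=\pi/(2r)$. Otherwise there is a unique root in $(0,\pi/(2r))$, by monotonicity of the two sides. Define
\[
h=\frac{\cos(\omega(x-\ell_j))}{\cos(\omega\ell_j)}\ \text{ on edges of type }j,\qquad h=\frac{\sin(\omega(r-x))}{\sin(\omega r)}\ \text{ on legs}.
\]
Then $h=1$ at the hubs, $h=0$ at the leaves, and $h>0$ elsewhere. Also $h''=-\omega^2h$, and \eqref{eq:omega} says that the hub terms in \eqref{eq:FS} vanish for $h$. Start $\xi$ away from the leaves, and let $\tau$ be the first time it hits one. Then
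\[
N(t)=e^{\omega^2(t\wedge\tau)/2}\,\frac{h(\xi(t\wedge\tau))}{h(\xi(0))},\qquad0\le t\le A,
\]
is a bounded $\Q$-martingale. Define $\P$ by $d\P=N(A)\,d\Q$.

\begin{prop}\label{prop:shortbar}
Under $\P$, the process $\mu=\iota(\xi)$ is a market on $[0,A]$ with $\Gamma(t)=t$. For every portfolio, $V/N$ is a positive $\P$-local martingale. In particular, for $M>0$,
\[
\P\Big(\sup_{t\le A}V(t)\ge M\,\frac{\max h}{h(\xi(0))}\,e^{\omega^2A/2}\Big)\le\frac1M .
\]
\end{prop}

\begin{proof}
Since $N(A)=0$ on $\{\tau\le A\}$, we have $\P(\tau>A)=1$. Let $\psi=(h'/h)(\xi)$. By Girsanov's theorem for absolutely continuous measures \cite[Theorem~III.3.11]{JS}, $W=B-\int\psi\,dt$ is a $\P$-Brownian motion. Under $\P$,
\[
d\mu=\iota'(\xi)(dW+\psi\,dt),\qquad dN=N\psi\,(dW+\psi\,dt).
\]
For a portfolio $\pi$, put $\phi=\sum_i\pi_i\iota_i'(\xi)/\mu_i$. Then $dV=V\phi\,(dW+\psi\,dt)$, and It\^o's formula gives $V/N=\mathcal E\big(\int(\phi-\psi)\,dW\big)$. The maximal inequality completes the proof.
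\end{proof}

To obtain a market with horizon $\delta$ we use
\begin{equation}\label{eq:timechange}
\mu(t)=\iota\big(\xi(A\min\{t/\delta,1\})\big),\qquad t\ge0 .
\end{equation}
It has $\Gamma(t)=At/\delta$ for $t\le\delta$. It is constant after time $\delta$, so the bounds of both propositions hold for $\sup_{t\ge0}V(t)$.

\section{Construction of optimal ASTRA sequences}\label{sec:astra}

\subsection{The general theorem}

\begin{thm}\label{thm:general}
Let the centers satisfy \eqref{eq:standing}, let $r=r_n\to0$, and let $\delta_n$ and $A=A_n$ be any positive sequences. Consider all markets for which
\[
\P\big(\mu(t)\in K\text{ for all }t\le\delta_n,\text{ and }\Gamma_n(\delta_n)\ge A\big)\to1 .
\]
\begin{enumerate}[(i)]
\item If $K=\Klab$ and short sales are allowed, the optimal exponent is $\pi^2A/(8r^2)$.
\item If $K=\Klab$, or if $K=\Krk$ and $\nu$ has distinct coordinates, the optimal exponent for long-only portfolios is $A/(2(mr+D))$.
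\item If $K=\Krk$, $s\ge r$ and short sales are allowed, then $A/(4rs)$ is attainable.
\end{enumerate}
The barriers are realized by markets of the form \eqref{eq:timechange}.
\end{thm}

\begin{proof}
Attainability follows from Lemma~\ref{lem:gen}, combined with Lemma~\ref{lem:cos} for (i), Proposition~\ref{prop:long} for (ii), and Lemma~\ref{lem:quad} for (iii). For the last two functions we may take $\kappa=1/\sup_K\Phi$.

For the barriers, let $J$ be the set of all links. For $j\in J$, let $t_j$ be the sum of $\nu_i$ over the indices $i>j$ in the block of $j$. Take one leg for each block. If the block has first index $a$ and total mass $S_a=\sum_{i:\,i^*=a}\nu_i$, set
\[
u_a=\frac{e_a-\nu}{d_a},\qquad w_a=S_ad_a .
\]
The point $\nu+ru_a$ lies in $\simp$ because $r<d_a$. Telescoping within each block,
\[
\sum_aw_au_a=\sum_i\nu_i(e_{i^*}-e_i)=\sum_{j\in J}t_j(e_j-e_{j+1}).
\]
This is \eqref{eq:balance}. Taking the inner product with $\nu$ shows that $D_G=D$. Start $\xi$ at a hub.

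In case (i) the graph is a star, $\omega=\pi/(2r)$, and $\max h=h(\xi(0))=1$. Proposition~\ref{prop:shortbar} gives the barrier.

In case (ii) we have $c_a=1/(d_a-r)$. Therefore
\[
\bar c=O(1),\qquad\sum_aw_ac_a=1+O(r),\qquad\sum_aw_a=\sum_i\nu_id_{i^*}=m+O(D).
\]
With $g=A/(2(mr+D))$, it follows that $\kappa A=(1+O(r))g$. By Lemma~\ref{lem:blocks}, $mr+D\to0$, so $A=o(g)$. Proposition~\ref{prop:longbar} now gives $\E_\Q\abs{C(A)-g}=o(1+g)$. Hence, for each $\eta'\in(0,\eta)$, we have $C(A)\le(1+\eta)g+\eta'$ with probability tending to one. By the same proposition,
\[
\limsup_{n\to\infty}\Q\Big(\sup_tV(t)\ge Me^{(1+\eta)g}\Big)\le\frac{e^{\eta'}}M .
\]
Let $\eta'\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ranked}}
On either ball, $\big\lvert\norm p-\sqrt{R_n}\big\rvert\le r$. Put $A^\pm=\varrho\delta_n(\sqrt{R_n}\pm r)^2$. A market of the form \eqref{eq:timechange} with $A^+$ in place of $A$ satisfies \eqref{eq:vol}. If $\alpha<1/2$, then $A^+/r^2\to0$ by \eqref{eq:Rn}. The star market of Theorem~\ref{thm:general}(i), which lies in both balls, then admits no ASTRA.

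Let $\alpha\ge1/2$. Then $r=o(\sqrt{R_n})$, so $A^\pm\sim A$. A market that satisfies \eqref{eq:vol} and stays in $K$ has $\Gamma_n(\delta_n)\ge A^-$. Thus Theorem~\ref{thm:general} gives (i), (ii) and the attainability in (iii).

For the barrier in (iii) we use a graph with a single leg at each hub. Let $I=\{k,\dots,k'\}$, where $k'=n$ if $\alpha=1/2$ and $k'=\lfloor k\log n\rfloor$ if $\alpha>1/2$. Let $\bar\nu_I$ be the average of $\nu$ over $I$. Define $v_i=\nu_i-\bar\nu_I$ for $i\in I$, and $v_i=0$ otherwise. We claim that
\begin{equation}\label{eq:leg}
\norm v\sim s,\qquad\nu+rv/\norm v\in\simp .
\end{equation}
For the second statement it suffices to show that $r\bar\nu_I/\norm v<\nu_{k'}$. If $\alpha=1/2$, then $\norm v=s$, $\bar\nu_I=O(\nu_n)$ and $r/s\to0$, which proves both statements. If $\alpha>1/2$, then $k'/k\to\infty$ implies
\[
\sum_{i\in I}\nu_i^2\sim\frac{k\nu_k^2}{2\alpha-1},\qquad\abs I\bar\nu_I^2=o(k\nu_k^2).
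\]
So $\norm v\sim s$ by Lemma~\ref{lem:pareto}. Moreover $\bar\nu_I/\nu_{k'}\le(\log n)^\alpha$, while $r/s\asymp k^{-3/2}$ is polynomially small. This proves \eqref{eq:leg}.

Take $J=\{k,\dots,k'-1\}$ and $t_j=\sum_{i\le j}v_i$. These numbers are positive, since $v$ is strictly decreasing on $I$ and sums to zero. Take one leg, with direction $v/\norm v$ and weight $\norm v$. Summation by parts gives \eqref{eq:balance} and $D_G=\iprod{v,\nu}=\norm v^2$. Using $\tan x\ge x$ on both sides of \eqref{eq:omega}, we get
\[
\omega\norm v^2\le\frac{\norm v}{\omega r},\qquad\text{that is,}\qquad\omega^2\le\frac1{r\norm v}.
\]
In particular $\omega r\to0$, and so $\max h\to1$. Proposition~\ref{prop:shortbar}, with $\xi$ started at a hub and $A^+$ in place of $A$, shows that $A/(2rs)$ is a barrier.

It remains to read off the table. For $1/2<\alpha<1$, Lemma~\ref{lem:pareto} gives $k\asymp n^{(2\alpha-1)/(2\alpha+2)}$, and the four exponents have the exact orders
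\[
\delta_nnR_n,\qquad\delta_n\sqrt nR_n,\qquad\delta_nnR_nk^{-3/2},\qquad\delta_n\sqrt nR_nk^{-1}.
\]
By \eqref{eq:Rn} each is $\asymp\delta_nn^\gamma$, and so tends to zero when $\gamma\le0$. The positive root of $4\alpha^2-\alpha-2$ is $(1+\sqrt{33})/8$. For $\alpha=1$ the same orders hold, with logarithmic factors in $R_n$ and $k$. For $\alpha>1$, use $R_n\asymp1$, $k\asymp n^{1/(2\alpha+2)}$ and $D\asymp k^{1-2\alpha}$. Finally, for $\alpha=1/2$ the long-only exponents tend to zero. With short sales the exponents have order $\delta_n\log n$ for the labeled ball and $\delta_n\sqrt{\log n}$ for the ranked ball. Both tend to infinity if $\delta_n\sqrt{\log n}\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:pal}}\label{sec:palproof}
For $\alpha\le1$ we have $R_n\le\nu_1\to0$, and so $m\to1$. We need only a weak form of the Dirichlet concentration in \cite{Pal}, and we include the argument.

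\begin{lemma}\label{lem:dir}
If $R_n\to0$ and $X\sim\Diri(n\nu)$, then $\sqrt n\norm{X-\nu}\to1$ in probability.
\end{lemma}

\begin{proof}
Write $X=Z/S$, where the $Z_i$ are independent gamma variables with shape $n\nu_i$ and unit scale, and $S=\sum_iZ_i$. Then
\[
\sqrt n(X-\nu)=\frac nS\left[\frac{Z-n\nu}{\sqrt n}-\frac{S-n}{\sqrt n}\,\nu\right].
\]
The variable $\norm{Z-n\nu}^2/n$ has mean one and variance $2R_n+6/n$. The second vector in the bracket has mean squared norm $R_n$. Finally, $S/n\to1$ in probability.
\end{proof}

\emph{Attainability.} By Lemma~\ref{lem:dir}, Assumption~\ref{asmp:pal} implies $\P(\sup_{t\le\delta_n}Y_n(t)\le b)\to1$ for every $b>1$. If $\alpha\ge1/2$, apply Theorem~\ref{thm:ranked}(i) with $b$ close enough to one, depending on $\eta$. If $\alpha<1/2$, both exponents tend to zero and the market portfolio attains them.

\emph{Barriers.} We must start the star market with the correct law of $Y_n(0)$. Let $\zeta$ have the law of $\norm{X-\nu}$, and be known at time zero. By Lemma~\ref{lem:dir} there are $\epsilon_n\to0$ such that the event $E=\{\abs{\sqrt n\,\zeta-1}\le\epsilon_n\}$ has probability tending to one. Let $\eta_n\ge2\epsilon_n$ be a positive sequence tending to zero, to be chosen below. Put
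\[
r=\frac{1+\eta_n}{\sqrt n},\qquad A=\varrho\delta_n(\sqrt{R_n}+r)^2 .
\]
Since $0<\zeta<\max_id_i=d_n$ almost surely, we may set $\mu(0)=\nu+\zeta(e_n-\nu)/d_n$.

On $E$, this point lies on a leg of the star from Theorem~\ref{thm:general}. Conditionally on $\zeta$, run \eqref{eq:timechange} from there. Use the law $\Q$ for the long-only barrier, and the law $\P$ for the barrier with short sales. Off $E$, run a reflected Brownian motion with variance $\varrho t$ on the segment from $\nu$ to $\mu(0)$, stopped at time $\delta_n$. Conditions (i) and (iii) of Assumption~\ref{asmp:pal} hold by construction. Condition (ii) holds because $\sup_tY_n(t)\le1+\eta_n$ on $E$.

Proposition~\ref{prop:longbar} is uniform in the starting point. So with $\eta_n=2\epsilon_n$, the proof of Theorem~\ref{thm:general}(ii) gives the long-only barrier $A/(2mr)$. This is asymptotic to $\frac12\varrho\delta_n\sqrt nR_n$ if $\alpha\ge1/2$. If $\alpha<1/2$, both sequences tend to zero.

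Now allow short sales, and put $g_n=\frac{\pi^2}8\varrho\delta_nnR_n$. On $E$,
\[
h(\xi(0))=\cos\frac{\pi\zeta}{2r}\ge1-\frac\zeta r\ge\frac{\eta_n}4 .
\]
If $\alpha\ge1/2$, then $g_n\to\infty$ and $\omega^2A/2\sim g_n$. Choose $\eta_n=\max\{2\epsilon_n,1/g_n\}$. Then $1/h(\xi(0))\le4g_n=e^{o(g_n)}$, and Proposition~\ref{prop:shortbar} shows that $g_n$ is a barrier.

If $\alpha<1/2$, then $g_n\to0$ and $nA\to0$. Choose $\eta_n=\max\{2\epsilon_n,(nA)^{1/4}\}$, so that $\sqrt A=o(\eta_n/\sqrt n)$. On $E$, the starting point is at distance at least $\eta_n/(2\sqrt n)$ from both ends of its leg. Under $\Q$, the displacement of $\xi$ on $[0,A]$ is therefore $o(\eta_n/\sqrt n)$ in probability, uniformly in $\zeta$. The function $h$ is $\omega$-Lipschitz with $\omega\asymp\sqrt n$, and $\omega^2A\to0$. Hence $\sup_{t\le A}\abs{N(t)-1}\to0$ in $\Q$-probability. For $x\in(0,1)$, conditionally on $\zeta$ and on $E$,
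\[
\P\Big(\sup_{t\le A}N(t)\le1+x\Big)\ge(1-x)\,\Q\Big(\sup_{t\le A}\abs{N(t)-1}\le x\Big)\to1-x .
\]
As $x$ is arbitrarily small and $V/N$ is a positive $\P$-local martingale, we obtain $\limsup_n\P(\sup_tV(t)\ge M)\le1/M$. So $g_n$ is again a barrier.

The two critical slopes now follow from \eqref{eq:Rn}. \qed

\section{Stationary markets}\label{sec:stat}

We prove Theorem~\ref{thm:stat}. Put $g_n=\delta_n\sqrt{n\nu_1}$. Since $n\nu_1=1$ for $\alpha=0$ and $n\nu_1=n^{\min\{\alpha,1\}+o(1)}$ for $\alpha>0$, the second statement of the theorem follows from the first. The first follows from the next two propositions.

\begin{prop}\label{prop:statlow}
Suppose $g_n\to\infty$. Let $\epsilon\in(0,1)$ and $1\le\lambda_n\le g_n$. There are a constant $c>0$, depending only on $\alpha$ and $\varrho$, and long-only portfolios with $V_n\ge1-\epsilon$, such that under Assumption~\ref{asmp:stat}, for large $n$,
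\[
\P\Big(V_n(\delta_n)\ge\frac\epsilon3\,e^{cg_n/\lambda_n}\Big)\ge1-\frac3{\lambda_n^2}.
\]
\end{prop}

The choice $\lambda_n=\sqrt{g_n}$ gives an ASTRA.

\begin{proof}
Put $\beta=\lambda_n/\sqrt{n\nu_1}$. Since $\beta\le\delta_n$, we may assume $\beta\le c_0/2$. Let
\[
F(x)=1+\beta+x-\sqrt{(x-1)^2+\beta^2},\qquad\Phi(p)=F(p_1/\nu_1).
\]
On $[0,\infty)$ the function $F$ is concave and $2\min\{x,1\}\le F(x)\le3$. If $\abs{x-1}\le\beta$, then $-F''(x)\ge1/(3\beta)$. By concavity $\theta_i(p)\ge\Phi(e_i)\ge0$, so $\Phi$ generates a long-only portfolio on all of $\simp$.

Let $x(t)=\mu_1(t)/\nu_1$, and call $t$ \emph{good} if $\abs{x(t)-1}\le\beta$. At good times $x\ge1/2$ and $1-\mu_1\ge c_0/2$, so that $d\iprod x\ge(\varrho c_0^2/16)\,dt$. Hence the drift in \eqref{eq:fernholz} grows at rate at least $2c/\beta$ at good times, where $c=\varrho c_0^2/576$. The drift never decreases.

Under the Dirichlet law, $\E(x(t)-1)^2\le1/(n\nu_1)$. So each fixed time fails to be good with probability at most $\lambda_n^{-2}$. By Fubini's theorem and Markov's inequality, with probability at least $1-3\lambda_n^{-2}$ the good times have measure at least $\delta_n/2$ and include $\delta_n$. On this event \eqref{eq:fernholz} gives $V(\delta_n)\ge\frac13e^{c\delta_n/\beta}$, and $\delta_n/\beta=g_n/\lambda_n$. Finally, mix with the market as in Lemma~\ref{lem:gen}.
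\end{proof}

\begin{prop}\label{prop:statup}
There are markets satisfying Assumption~\ref{asmp:stat}, and a constant $C$, such that every long-only portfolio satisfies
\[
\E\sup_{t\ge0}\log V_n(t)\le C\big(g_n+\sqrt{\delta_n}\big).
\]
\end{prop}

If $g_n$ has a bounded subsequence, Markov's inequality shows that these markets admit no long-only ASTRA.

\begin{proof}
Put $\gamma=n\nu$. Let $Z_1,\dots,Z_n$ be independent stationary solutions of
\[
d\log Z_i=\frac\varrho2(\gamma_i-Z_i)\,dt+\sqrt\varrho\,dW_i ,
\]
where the $W_i$ are independent Brownian motions. The invariant density of $\log Z_i$ is proportional to $\exp(\gamma_ix-e^x)$, so $Z_i(t)$ is a gamma variable with shape $\gamma_i$. Let $S=\sum_iZ_i$ and $\mu=Z/S$, and stop the market at time $\delta_n$. Then $\mu(t)\sim\Diri(n\nu)$ and $d\iprod{\log\mu_i}=\varrho\norm{e_i-\mu}^2dt\ge\varrho(1-\mu_i)^2dt$. Thus Assumption~\ref{asmp:stat} holds. By It\^o's formula,
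\[
d\log V=\frac\varrho2\Big(\iprod{\pi-\mu,\gamma-Z}+\norm\mu^2-\norm\pi^2\Big)dt+\sqrt\varrho\iprod{\pi-\mu,dW}.
\]
For long-only $\pi$ we have $\norm{\pi-\mu}^2\le2$, so the supremum of the martingale term has mean $O(\sqrt{\delta_n})$. Also $\norm\mu^2\le1\le\gamma_1$. It therefore suffices to bound $\iprod{\pi-\mu,\gamma-Z}$ above by a nonnegative stationary process with mean $O(\sqrt{\gamma_1})$.

If $\alpha=0$, then all $\gamma_i=1$ and we use the bound $1+S\norm\mu^2$. Since $S$ and $\mu$ are independent at each fixed time, its mean is $1+2n/(n+1)\le3$.

If $\alpha>0$, we use the bound $2\max_i\abs{Z_i-\gamma_i}$. The $j$th cumulant of $Z_i$ is $(j-1)!\,\gamma_i$. So for even $q$ we have $\E(Z_i-\gamma_i)^q\le C_q(\gamma_i^{q/2}+\gamma_i)$. Fix $q$ so large that $q\alpha>2$ and $n=O(\gamma_1^{q/2})$. Since $\gamma_i=\gamma_1i^{-\alpha}$ and $\sum_i\gamma_i=n$,
\[
\E\max_i\abs{Z_i-\gamma_i}\le\Big(C_q\gamma_1^{q/2}\sum_ii^{-q\alpha/2}+C_qn\Big)^{1/q}=O(\sqrt{\gamma_1}).\qedhere
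\]
\end{proof}

\end{document}
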